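\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{uncorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Rings with group identities]{Algebraic algebras and compact rings with group identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an algebraic algebra over a finite field satisfies a polynomial identity whenever its unit group satisfies a group identity. This answers a question of Jespers, Riley and Siciliano, and completes the extension of Hartley's conjecture to all algebraic algebras. We determine exactly when such a group identity exists, and do the same for nil rings. We also prove a Tits alternative: the unit group of a compact ring either contains a nonabelian free group or satisfies a group identity, and in the second case the ring satisfies a polynomial identity.
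\end{abstract}
\maketitle

\section{Introduction and statement of results}

Hartley conjectured that the group algebra of a periodic group satisfies a polynomial identity as soon as its units satisfy a group identity. This was proved over infinite fields in \cite{GJV,GSV} and over finite fields in \cite{Liu1}, and the groups that occur were determined in \cite{Passman,LP}.

Over an infinite field $K$, the conjecture is known to be a special case of a theorem about algebras. If $R$ is algebraic, or is \emph{nil-generated} (generated by $1$ and nilpotent elements), then its units satisfy a group identity exactly when $R$ satisfies a \emph{nonmatrix identity}, meaning one that fails in $M_2(K)$; see \cite{BRT,Liu2,JRS}. Riley and Wilson \cite{RW} described the group algebras and restricted enveloping algebras with such an identity.

The general theorem depends on having enough scalars to separate the homogeneous components of an identity. Over a finite field, the proof in \cite{Liu1} relies instead on special properties of group algebras. Jespers, Riley and Siciliano \cite[Problem 1.2]{JRS} asked whether an algebraic algebra over a finite field must satisfy a polynomial identity if its units satisfy a group identity. They observed that it is enough to treat nilpotent algebras, provided the polynomial obtained depends only on the group identity. To our knowledge, this has been done only for particular kinds of identities, such as Engel, solvability and semigroup identities \cite{AS1,AS2,RW2}.

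Our first theorem answers the question. We write $R^\times$ for the unit group of $R$ and, as in \cite{RW}, $\gamma^2(R)$ for the ideal generated by the commutators $[x,y]=xy-yx$.

\begin{theorem}\label{algebraic}
Let $R$ be a unital algebra over a finite field $K$, and suppose that $R$ is algebraic or nil-generated. Then these conditions are equivalent\textup{:}
\begin{enumerate}
\item $R^\times$ satisfies a group identity\textup{;}
\item $R$ satisfies a polynomial identity that fails in $M_2(K[t])$\textup{;}
\item $\gamma^2(R)$ is algebraic of bounded degree\textup{;}
\item the commutator subgroup of $R^\times$ has finite exponent.
\end{enumerate}
When they hold, $R$ satisfies
\begin{equation}\label{star}
([x,y]z)^n\bigl(1-([x,y]z)^n\bigr)^n=0
\end{equation}
for some $n$ that depends only on the group identity in \textup{(i)}.
\end{theorem}

Thus Hartley's conjecture holds for every algebraic algebra over every field. The finite algebra $M_2(K)$ shows that one cannot ask for a nonmatrix identity in (ii). For nil rings one can, and no base field is needed.

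\begin{theorem}\label{nil}
Let $N$ be a nil ring, or a Jacobson radical ring with $\bigcap_iN^i=0$. Then these conditions are equivalent\textup{:}
\begin{enumerate}
\item the adjoint group $1+N$ satisfies a group identity\textup{;}
\item $N$ satisfies $([x,y]z)^n=0$ for some $n$.
\end{enumerate}
Again $n$ can be chosen to depend only on the group identity.
\end{theorem}

For compact rings the group identity need not be assumed. The next result is an analogue of the Tits alternative \cite{Tits}, with no hypothesis of linearity or finite generation.

\begin{theorem}\label{compact}
Let $R$ be a compact Hausdorff ring with $1$. Then these conditions are equivalent\textup{:}
\begin{enumerate}
\item $R^\times$ has no nonabelian free subgroup\textup{;}
\item $R^\times$ satisfies a group identity\textup{;}
\item $R$ satisfies \eqref{star} for some $n$.
\end{enumerate}
\end{theorem}

A group identity $w=1$ on the adjoint group of a nilpotent ring says that the power series $w(1+x,1+y)-1$ vanishes on the ring. Our method applies to arbitrary series. Let $\St_d$ be the standard polynomial of degree $d$.

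\begin{theorem}\label{formal}
Let $\Lambda$ be a commutative noetherian ring. Suppose that $f\in\Lambda\langle\langle x_1,\dots,x_k\rangle\rangle$ has no constant term and that its coefficients generate the unit ideal. Then there exist $d$ and $n$ such that every nilpotent $\Lambda$-algebra on which $f$ vanishes satisfies $(\St_d)^n=0$.
\end{theorem}

It is easy to deduce from $f=0$ an identity for an associated graded algebra. This is the device used by Wilson and Zelmanov \cite{WZ} for pro-$p$ groups, and we also borrow their use of Baire's theorem. The difficulty is to return from the graded algebra to the original one.

\begin{example}
Let $R$ be the algebra of power series $\sum\lambda_{ij}y^ix^j$ over $K$, multiplied by the rule $xy=y^2x$. The graded algebra associated with its maximal ideal is $K\langle x,y\rangle/(xy)$, which satisfies $[x_1,x_2][x_3,x_4]=0$. Nevertheless $x$ and $yx$ generate a free subalgebra of $R$.
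\end{example}

The new step is Proposition~\ref{key}. It uses the fact that a power series identity becomes more nearly polynomial as its arguments move deeper into a filtration. In a suitable ring of sequences the error disappears, while the original ring still acts by multiplication. This produces finite-dimensional representations of the original ring, and there are enough of them to prove the theorems.

\section{Formal identities}

Our goal here is Theorem~\ref{formal}, together with a version that admits constants. Throughout the section, $\Lambda$ is a commutative noetherian ring. Central simple algebras are finite-dimensional over their centres. The following classical results will be used.

\begin{proposition}\label{facts}
\leavevmode
\begin{enumerate}
\item Let $A$ be a finitely generated $\Lambda$-algebra satisfying a multilinear identity with some coefficient equal to $1$. An ideal of $A$ that is spanned by a multiplicatively closed set of nilpotent elements is nilpotent.
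\item Let $E$ be a simple unital ring with centre $C$. If a nonzero element of the free product $E*_CC\langle x_1,x_2,\dots\rangle$ vanishes on $E$, then $E$ is central simple.
\item Let $S$ be a prime unital ring satisfying a nonzero polynomial with coefficients in its centre $C$, and let $\Omega$ be an algebraic closure of the fraction field of $C$. Every nonzero ideal of $S$ meets $C$ nontrivially, and $S$ embeds in $S\otimes_C\Omega\cong M_k(\Omega)$ for some $k$. If $C$ is finite then $S\cong M_k(C)$. If $C$ is infinite then every nonzero ideal of $S$ is Zariski dense in $M_k(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ideal in (i) is locally nilpotent by Shirshov's theorem \cite{Rowen}, and so nilpotent by Braun's theorem \cite{Braun}. Part (ii) is a case of Amitsur's theorem on generalized identities \cite{AmGPI}. Part (iii) is the theorem of Posner and Rowen \cite{Rowen}. For its last assertion, note that a nonzero ideal is a $C$-module containing a basis of $M_k(\Omega)$.
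\end{proof}

\subsection*{Series with constants}

Put $\Phi=\Lambda\langle\langle c_1,\dots,c_m\rangle\rangle$. A \emph{term} of degree $j$ is an expression $a_0x_{i_1}a_1\cdots x_{i_j}a_j$ with $a_0,\dots,a_j\in\Phi$. A \emph{generalized series} is a formal sum $f$ of terms in finitely many variables, with finitely many terms of each degree. Replacing each $a_i$ by its constant term gives an ordinary power series $\bar f$. We call $f$ \emph{proper} if $\bar f$ has no constant term and its coefficients generate the unit ideal of $\Lambda$.

Fix a proper $f$ and an integer $r\ge1$. A nilpotent $\Lambda$-algebra $N$ with a list of $m$ generators determines a homomorphism from $\Phi$ onto its unital hull $\Lambda\oplus N$. We call $N$ a \emph{model} if $f$ vanishes whenever its variables are given values in $N^r$. Let $R$ be the quotient of $\Phi$ by the intersection of the kernels belonging to all models, and let $R_+$ be the image of the series without constant term. Thus an equation holds in $R$ if it holds in every model, and $1+R_+$ is a group.

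\begin{lemma}\label{linear}
There is a generalized series $h(x_1,\dots,x_d)$ that vanishes on $N^r$ for every model $N$, such that each term of $h$ involves all $d$ variables and $x_1\cdots x_d$ has coefficient $1$ in $\bar h$.
\end{lemma}

\begin{proof}
Consider a monomial $\mu=x_{i_1}\cdots x_{i_l}$ with $l\ge1$. For $S\subseteq\{1,\dots,l\}$, obtain $f_S$ from $f$ by replacing each $x_i$ with the sum of the new variables $y_j$ for which $j\in S$ and $i_j=i$. The series
$$f_\mu=\sum_S(-1)^{l-|S|}f_S$$
vanishes on each $N^r$. It consists of those terms of $f_{\{1,\dots,l\}}$ that involve every $y_j$, and the coefficient of $y_1\cdots y_l$ in $\bar f_\mu$ is that of $\mu$ in $\bar f$. Some finite $\Lambda$-linear combination of these coefficients is $1$. Let $d$ be the greatest length of a monomial used, take the same combination of the series $f_\mu y_{l+1}\cdots y_d$, and rename the variables.
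\end{proof}

Let $g$ be the sum of the terms of degree $d$ in $h$. This is a finite sum, and it is multilinear. A unital $\Lambda$-algebra homomorphism $\phi\colon R\to E$ will be called \emph{admissible} if $E$ is central simple and $g$, with its constants mapped by $\phi$, vanishes on $E$.

\begin{proposition}\label{key}
Let $u\in R_+$, and suppose that $\phi(RuR)$ is nil for every admissible $\phi$. Then there is an $n$ such that, in every model, the ideal generated by $u$ has $n$th power zero.
\end{proposition}

\begin{proof}
Consider words $s$ in the $m+1$ letters $c_1,\dots,c_m,u$, and put
$$\wt(s)=(\text{number of letters $u$ in $s$},\ \text{length of $s$}).$$
Order pairs of nonnegative integers lexicographically. Let $R_\lambda$ consist of the elements of $R$ whose image in every model is a $\Lambda$-linear combination of words of weight at least $\lambda$. Then $R_{(0,0)}=R$ and $R_\lambda R_\mu\subseteq R_{\lambda+\mu}$, so we may form the graded algebra
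$$\bigoplus_\lambda R_\lambda/R_{\lambda+(0,1)}.$$
Write $\tilde s$ for the class of a word $s$ in degree $\wt(s)$. The classes of the nonempty words span a subalgebra $A$ with $m+1$ generators.

\smallskip
\emph{Step 1: $A$ satisfies a multilinear identity with a coefficient $1$.}
Let $s_1,\dots,s_d$ be words of length at least $r$. In any model $h(s_1,\dots,s_d)=0$. On expanding the constants, we find that $\bar g(s_1,\dots,s_d)$ is a combination of words, each containing disjoint copies of $s_1,\dots,s_d$ and at least one further letter. These words have weight greater than $\sum\wt(s_i)$, so $\bar g(\tilde s_1,\dots,\tilde s_d)=0$. Hence $A^r$ satisfies $\bar g$. Replacing each variable of $\bar g$ by a product of $r$ new variables gives the required identity.

\smallskip
\emph{Step 2: if the word $s$ involves $u$, then $\tilde s$ is nilpotent.}
Suppose not, and let $\delta\ge1$ be the number of letters $u$ in $s$. The sets $I_i=R_{(i,0)}$ form a descending chain of ideals with $I_0=R$ and $I_iI_j\subseteq I_{i+j}$. Since $\tilde s^{\,i}\ne0$, we have
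\begin{equation}\label{exact}
s^i\in I_{\delta i}\setminus I_{\delta i+1}\qquad(i\ge1).
\end{equation}
Every term of $h-g$ involves all the variables and repeats at least one. Also $I_i$ maps into $N^i$ in each model $N$, for $i\ge1$. Checking in each model, we obtain
\begin{equation}\label{error}
g(y_1,\dots,y_d)\in I_{i_1+\dots+i_d+\min(i_1,\dots,i_d)}
\quad\text{if $y_l\in I_{i_l}$ and all $i_l\ge r$.}
\end{equation}

For $j\ge0$, let $Y_j$ be the set of sequences $(y_\nu)_{\nu\ge r}$ with $y_\nu\in I_{j\delta\nu}$. Let $Z_j$ consist of those members of $Y_j$ such that, for every $l$, we have $y_\nu\in I_{j\delta\nu+l}$ for all large $\nu$. Termwise multiplication makes $\bigoplus_jY_j$ a graded algebra, in which $\bigoplus_jZ_j$ is an ideal. Put
$$B_j=Y_j/Z_j,\qquad B=\bigoplus_{j\ge0}B_j,\qquad B_+=\bigoplus_{j\ge1}B_j.$$
Constant sequences give a homomorphism $R\to B_0$, so $g$ can be evaluated in $B$. If its arguments lie in $Y_{j_1},\dots,Y_{j_d}$ with all $j_l\ge1$, then by \eqref{error} the $\nu$th entry of its value lies in $I_{(j_1+\dots+j_d)\delta\nu+\delta\nu}$. As $g$ is multilinear, it follows that $g$ vanishes on $B_+$.

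Let $z\in B_1$ be the class of $(s^\nu)_\nu$. It commutes with $s$. The element $(sz)^j$ is represented by $(s^{j\nu+j})_\nu$, and \eqref{exact} shows that $s^{j\nu+j}\notin I_{j\delta\nu+j\delta+1}$ for every $\nu$. Thus $sz$ is not nilpotent. A left inverse of $1-sz$ would have the component $(sz)^j$ in every degree $j$, so none exists. Choosing a maximal left ideal containing $1-sz$, we obtain a simple $B$-module $V$ and a vector $v\ne0$ with $szv=v$.

Put $D=\End_B(V)$ and $E=\End_D(V)$, and let $\phi$ be the composite $R\to B\to E$. Since $s^jz^jv=v$ for all $j$, the element $\phi(s)$ of $\phi(RuR)$ is not nilpotent. We shall have a contradiction once we show that $\phi$ is admissible.

By the density theorem, the image of $B$ is dense in $E$ for the finite topology. The same is true of $B_+$. Indeed, given $D$-independent vectors $v_1,\dots,v_l$ and arbitrary $v_1',\dots,v_l'$, choose $b_i,b_i'\in B$ with $b_iv_i=v$, $b_iv_j=0$ for $j\ne i$, and $b_i'v=v_i'$. Then $\sum b_i'szb_i\in B_+$ sends each $v_i$ to $v_i'$. The ring operations of $E$ are continuous, so $g$ vanishes on $E$.

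Let $E'$ be the quotient of $E$ by a maximal ideal, and let $C$ be its centre. Write
$$\sum a_0x_1a_1\cdots x_da_d$$
for the part of $g$ in which the variables occur in their natural order. By Lemma~\ref{linear}, $\sum a_0a_1\cdots a_d$ has constant term $1$, and so is a unit of $\Phi$. Consequently $\sum a_0\otimes\dots\otimes a_d$ has nonzero image in $E'\otimes_C\dots\otimes_CE'$. Hence $g$ gives a nonzero generalized identity for $E'$, and $E'$ is central simple by Proposition~\ref{facts}(ii). If $\dim_DV$ were infinite, then $E\cong M_l(E)$ for every $l$, and $E'$ would contain systems of matrix units of every size. Therefore $\dim_DV$ is finite and $E=E'$. Thus $\phi$ is admissible, and Step 2 is complete.

\smallskip
\emph{Step 3: conclusion.}
The ideal of $A$ generated by $\tilde u$ is spanned by the classes considered in Step 2. By Step 1 and Proposition~\ref{facts}(i), its $n$th power is zero for some $n$. This means that, in every model, a word with at least $n$ letters $u$ is a combination of words of larger weight. Those words again have at least $n$ letters $u$. In a given model only finitely many words are nonzero. If one of them had at least $n$ letters $u$, a nonzero word of greatest weight would give a contradiction. So all such words vanish, as required.
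\end{proof}

\begin{proof}[Proof of Theorem~\ref{formal}]
As $f$ involves no constants, Lemma~\ref{linear} gives an ordinary multilinear polynomial $g$ with a coefficient $1$, and its degree $d$ is independent of $m$. Take $m=d$, $r=1$ and $u=\St_d(c_1,\dots,c_d)$. A central simple algebra satisfying $g$ has degree at most $d/2$, so it satisfies $\St_d$ by the Amitsur--Levitzki theorem. Hence $\phi(u)=0$ for all admissible $\phi$, and Proposition~\ref{key} applies. Finally, any $d$ elements of a nilpotent algebra on which $f$ vanishes generate a model.
\end{proof}

\section{Nonmatrix identities}

We next examine the identities that appear in Theorems~\ref{algebraic} and~\ref{compact}. Let $\Lambda$ be $\mathbb Z$ or a finite field. A polynomial over $\Lambda$ without constant term will be called \emph{almost nonmatrix} if it fails in $M_2(\Omega)$ for every infinite field $\Omega$ that is a $\Lambda$-algebra. Over a finite field $K$, this is the same as failing in $M_2(K[t])$. Since $[e_{12},e_{21}]$ is invertible, $[x,y]z$ takes every value in $M_2(\Omega)$. In particular, \eqref{star} is almost nonmatrix.

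\begin{lemma}\label{prime}
Let $h$ be almost nonmatrix. There is an $e$ such that every prime unital $\Lambda$-algebra satisfying $h$ is commutative or satisfies $x^e=x^{2e}$. There is also an $n$ such that every unital $\Lambda$-algebra satisfying $h$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
Let $S$ be such a prime algebra. The hypothesis ensures that $h$ remains nonzero over its centre $C$, so Proposition~\ref{facts}(iii) applies. If $C$ is infinite, then $h$ holds in $M_k(\Omega)$ by density, and $k=1$. Otherwise $S=M_k(\mathbb F_q)$, with $2k\le\deg h$. If $q>\deg h$, the entries of $h$ evaluated at generic matrices must be zero polynomials, and again $k=1$. Thus the noncommutative $S$ have bounded order, and this gives $e$.

Now let $v=[x,y]z$ in the relatively free unital algebra defined by $h$. Then $v^e(1-v^e)$ lies in every prime ideal, so its $l$th power is zero for some $l$. Take $n=el$.
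\end{proof}

\begin{lemma}\label{glue}
Let $R$ be a unital ring with an ideal $J$ satisfying $([x,y]z)^l=0$. Suppose that $R/J$ is a direct product of fields and of rings of order at most $c$. Then $R$ satisfies \eqref{star} for some $n$ depending only on $l$ and $c$.
\end{lemma}

\begin{proof}
Put $e=c!$ and $\theta=([x,y]z)^e(1-([x,y]z)^e)$. All values of $\theta$ lie in $J$. Hence $R$ satisfies $([\theta_1,\theta_2]\theta_3)^l=0$, where the $\theta_i$ are copies of $\theta$ in disjoint variables. If $\Omega$ is algebraically closed, the values of $\theta$ on $M_2(\Omega)$ include all diagonalizable matrices, and so are Zariski dense. It follows that the last identity is almost nonmatrix, and Lemma~\ref{prime} applies.
\end{proof}

\begin{lemma}\label{converse}
If a unital ring $R$ satisfies \eqref{star}, then $R^\times$ satisfies a group identity.
\end{lemma}

\begin{proof}
Let $G$ be the free group of rank $2$, and let $S$ be the quotient of $\mathbb Z[G]$ by the ideal generated by the values of \eqref{star}. Linearization gives a multilinear identity for $S$ with a coefficient $1$. By Proposition~\ref{facts}(i), the prime radical $P$ of $S$ is nilpotent, so the group $1+P$ is nilpotent. By Lemma~\ref{prime}, the $e$th powers of the elements of $G'$ map into $1+P$. These powers generate a nonabelian free group. Hence some $w\ne1$ lies in the kernel of $G\to S^\times$, and $w=1$ holds in $R^\times$.
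\end{proof}

\subsection*{Commutator ideals}

Condition (iii) of Theorem~\ref{algebraic} concerns sums of arbitrarily many commutators. To control these we use a theorem of Samoilov \cite{Samoilov}: over an infinite field of positive characteristic, the Jacobson radical of a relatively free algebra of countable rank is nil of bounded index. The next lemma combines this with Razmyslov's method of absorbing traces.

\begin{lemma}\label{bounded}
Let $R$ be a PI-algebra over a field $K$ of characteristic $p>0$. If $S$ is a multiplicatively closed subset with $s^n=0$ for all $s\in S$, then the span of $S$ is nil of bounded index.
\end{lemma}

\begin{proof}
After extending scalars we may assume that $K$ is infinite. Let $F$ be the free nonunital algebra on $y_1,y_2,\dots$, and let $W$ be the ideal generated by the $n$th powers of the monomials. We claim that, for every nonzero T-ideal $\Gamma$, there is a $\nu$ such that $X^\nu\in\Gamma+W$ for all the sums $X=y_1+\dots+y_m$. The lemma follows on substituting scalar multiples of elements of $S$ for the $y_i$.

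Let $\Gamma_k$ be the ideal of identities of $M_k(K)$, with $\Gamma_0=F$. We use induction on the largest $k$ such that $\Gamma\subseteq\Gamma_k$. By a theorem of Amitsur (see \cite{Rowen}), $\Gamma_k/\Gamma$ is the radical of $F/\Gamma$, so it is nil of bounded index. We may therefore assume that $\Gamma=\Gamma_k$ and $k\ge1$. We work in the algebra of generic matrices $G=F/\Gamma_k\subseteq M_k(\Omega)$, where $\Omega$ is a field of rational functions, and keep the name $W$ for the image of $W$.

Put $l=k^2$. The values in $G$ of the Capelli polynomial
$$\sum_{\pi\in\operatorname{Sym}(l)}\operatorname{sgn}(\pi)\,z_0x_{\pi(1)}z_1\cdots x_{\pi(l)}z_l$$
span a nonzero ideal $U$, whose preimage in $F$ is a T-ideal. By induction, there is a $\nu$ with $X^\nu\in U+W$ for all $X$.

For $a\in G$, let $L_a$ be left multiplication by $a$ on $M_k(\Omega)$, and write $\det(1+tL_a)=\sum_j\sigma_j(a)t^j$. Replacing every $x_i$ by $(1+ta)x_i$ multiplies the Capelli polynomial by this determinant. Comparing coefficients gives
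\begin{equation}\label{absorb}
\sigma_j(a)U\subseteq U\cap GaG\qquad(j\ge1).
\end{equation}
By Amitsur's formula \cite{AmDet}, each $\sigma_j(X)$ with $j\ge1$ is an integer polynomial without constant term in the $\sigma_i(s)$, where $i\ge1$ and $s$ runs over monomials. Choose a power $q\ge n$ of $p$. Since $\sigma_j(a^q)=\sigma_j(a)^q$, the element $\sigma_j(X^q)$ is such a polynomial in the $\sigma_i(s^q)$. Thus $\sigma_j(X^q)U\subseteq W$ by \eqref{absorb}. The Cayley--Hamilton theorem for $L_{X^q}$ now gives $X^{ql}U\subseteq W$. Hence $X^{ql+\nu}\in W$, proving the claim.
\end{proof}

\begin{proposition}\label{commutator}
If a unital algebra $R$ over a finite field satisfies an almost nonmatrix identity, then $\gamma^2(R)$ is algebraic of bounded degree.
\end{proposition}

\begin{proof}
Take $e$ from Lemma~\ref{prime}. The element
$$y_1x^e(1-x^e)y_2[y_3,y_4]y_5$$
lies in every prime ideal of the relatively free algebra, so it is nilpotent. Its values in $R$ therefore form a multiplicatively closed set that is nil of bounded index. By Lemma~\ref{bounded}, their span is nil of bounded index. This span contains $v^e(1-v^e)v$ for every $v\in\gamma^2(R)$.
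\end{proof}

The same lemma gives the two conjectures of Riley recalled in the introduction of \cite{RW}. We record this without any claim of priority, since the substance of the proof is Samoilov's theorem.

\begin{uncorollary}
Let $R$ and $S$ satisfy nonmatrix identities over any field of characteristic $p>0$. Then $\gamma^2(R)$ is nil of bounded index, and $R\otimes S$ satisfies a nonmatrix identity.
\end{uncorollary}

\begin{proof}
By \cite[Proposition 2.1]{RW}, we may assume that both algebras are unital and satisfy $([x,y]z)^n=0$. The values of $[x,y]z$ are multiplicatively closed and span the commutator ideal, so Lemma~\ref{bounded} gives the first assertion. By Regev's theorem, $R\otimes S$ is a PI-algebra. Its commutator ideal is spanned by the tensors $a\otimes b$ with $a\in\gamma^2(R)$ or $b\in\gamma^2(S)$, and so is nil of bounded index by the lemma again.
\end{proof}

\section{Group identities}

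We can now prove Theorems~\ref{algebraic}, \ref{nil} and~\ref{compact}. Every group identity implies one in two variables, so $w$ will denote a nontrivial element of the free group of rank $2$. The first lemma is known; its first part goes back to \cite{GJV}.

\begin{lemma}\label{squarezero}
\leavevmode
\begin{enumerate}
\item For each field $K$ there is a nonzero $\psi\in K[t]$ with the following property. If $a^2=b^2=0$ in a unital $K$-algebra, and the group generated by $1+a$, $1+aba$ and $1+b$ satisfies $w=1$, then $\psi(ab)=0$.
\item The identity $w=1$ fails in $GL_2(\Omega)$ for every infinite field $\Omega$.
\item It holds in only finitely many of the groups $GL_k(\mathbb F_q)$ with $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Map $Q=K\langle a,b\rangle/(a^2,b^2)$ to $M_2(K[t])$ by $a\mapsto e_{12}$ and $b\mapsto te_{21}$. The groups $1+K[t]e_{12}$ and $1+tK[t]e_{21}$ generate their free product, as one sees by applying the ping-pong lemma to the nonzero columns $(f_1,f_2)$ with $\deg f_1\ge\deg f_2$ and those with $\deg f_1<\deg f_2$. So the images of the three given units generate a group with a nonabelian free subgroup. Hence some value of $w$ on the group generated by these units is $1+y$, where $y\in Q$ has nonzero image. For suitable $s\in\{a,ab\}$ and $s'\in\{b,ab\}$, the image of $sys'$ is nonzero too. Every element of $aQb$ is a polynomial in $ab$, and writing $sys'=\psi(ab)$ proves (i).

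For (ii), apply (i) to $a=e_{12}$ and $b=\lambda e_{21}$, with $\psi(\lambda)\ne0$. In (iii), $k$ is bounded because $GL_k$ contains the symmetric group of degree $k$ and free groups are residually finite. If $q$ were unbounded, an ultraproduct would contradict (ii).
\end{proof}

\begin{proposition}\label{coset}
Given $w$ and $r\ge1$, there is an $n$ with the following property. Let $N$ be a nilpotent ring with elements $a,b$ such that
\begin{equation}\label{cosetid}
w(1+a+x,\,1+b+y)=1\qquad\text{for all }x,y\in N^r.
\end{equation}
Then $N$ satisfies $([x,y]z)^n=0$.
\end{proposition}

\begin{proof}
In Section 2 take $\Lambda=\mathbb Z$, $m=5$ and
$$f=w(1+c_1+x_1,\,1+c_2+x_2)-1.$$
The expansion $(v+x)^{-1}=v^{-1}-v^{-1}xv^{-1}+\cdots$ makes $f$ a generalized series, with $\bar f=w(1+x_1,1+x_2)-1$. The Magnus representation of a free group is faithful over every $\mathbb F_p$, so $\bar f$ is nonzero modulo every prime. Thus $f$ is proper.

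Let $\phi$ be admissible, let $S$ be a prime quotient of $\phi(R)$, and let $S_+$ be the image of $R_+$ in $S$. We claim that $S$ is commutative, which is clear if $S_+=0$. Otherwise, since $S$ satisfies a standard identity, Proposition~\ref{facts}(iii) gives a nonzero central $t\in S_+$. As each $1-t^i$ is a unit, the powers of $t$ are distinct. So the centre of $S$ is infinite, and the nonzero ideal $S_+^r$ is Zariski dense in $M_k(\Omega)$. Now $w(1+c_1+x,1+c_2+y)=1$ for all $x,y\in R_+^r$, because this holds in every model. By density, $w=1$ holds in $GL_k(\Omega)$. Lemma~\ref{squarezero}(ii) forces $k=1$, as claimed.

It follows that the commutator ideal of $\phi(R)$ is nil, so Proposition~\ref{key} applies to $u=[c_3,c_4]$. For any $x,y,z\in N$, the elements $a,b,x,y,z$ generate a model. Therefore $([x,y]z)^n=0$.
\end{proof}

We also need local finiteness. The next lemma is essentially contained in \cite{Liu2,BKL,JRS}, and its proof follows \cite{GSV,BRT}. We include it in the form required here.

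\begin{lemma}\label{local}
Let $R$ be a unital algebra over a field $K$, and suppose that the elements $1+a$, with $a$ nilpotent, generate a group satisfying $w=1$. If $R$ is nil-generated, or if $K$ is finite and $R$ is algebraic, then $R$ is locally finite-dimensional.
\end{lemma}

\begin{proof}
Let $L$ be the largest locally finite-dimensional ideal of $R$. Then $R/L$ has no nonzero locally finite-dimensional right ideals, and hence none that are algebraic of bounded degree \cite[Chapter 6]{Herstein}. In particular, it is semiprime. If $a^i\in L$, then $a$ is algebraic, and Fitting's decomposition of $K[a]$ shows that $a$ is congruent modulo $L$ to a nilpotent element. Thus the hypotheses pass to $R/L$. We may assume that $L=0$, and it is enough to show that $R$ is commutative.

Suppose that $bc=0$. We claim that $bac=0$ for every nilpotent $a$. First let $a^2=0$. For $x\in R$ we have $(cxb)^2=0$, so $\psi(acxb)=0$ by Lemma~\ref{squarezero}(i). Then $bacx\,\psi(bacx)=0$, so $bacR$ is algebraic of bounded degree and $bac=0$. In general, induction on the index of nilpotence allows us to assume that $ba^ic=0$ for $i\ge2$. The element $(1-a)cxb(1-a)^{-1}$ has square zero, whence
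$$0=b(1-a)cxb(1-a)^{-1}c=-(bac)x(bac).$$
The claim follows by semiprimeness.

If $R$ is nil-generated, repeated use of the claim shows that $b^2=0$ implies $bRb=0$. So $R$ has no nonzero nilpotent elements, and $R=K\cdot1$.

Now let $R$ be algebraic over a finite field. If $\varepsilon$ is an idempotent, the claim applied to $b=\varepsilon$, $c=1-\varepsilon$ and $a=bxc$ gives $\varepsilon R(1-\varepsilon)=0$. Hence all idempotents are central. Let $b^2=0$ and $x\in R$. Some power of $bx$ is an idempotent $\varepsilon=by$, and $\varepsilon=b\varepsilon y=b^2y^2=0$. So $bR$ is nil, and consequently $xbx$ is nilpotent. The claim gives $b(xbx)b=0$, so $(bx)^3=0$ for all $x$, and $b=0$. Thus $R$ has no nonzero nilpotent elements. Each $x$ then satisfies $x^i=x$ for some $i>1$, and $R$ is commutative by Jacobson's theorem.
\end{proof}

\subsection*{Algebraic algebras}

\begin{proof}[Proof of Theorem~\ref{algebraic}]
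Suppose that $R^\times$ satisfies $w=1$. By Lemma~\ref{local}, any three elements of $R$ lie in a finite unital subalgebra $S$. Its radical $J$ is nilpotent, and $1+J$ satisfies $w=1$. Proposition~\ref{coset}, with $r=1$ and $a=b=0$, shows that $J$ satisfies $([x,y]z)^l=0$, where $l$ depends only on $w$. The algebra $S/J$ is a product of matrix algebras over finite fields, and its units lift to $S$. By Lemma~\ref{squarezero}(iii), the orders of its noncommutative factors are bounded in terms of $w$. Lemma~\ref{glue} now gives \eqref{star}, with $n$ depending only on $w$. This proves the final assertion, and shows that (i) implies (ii).

Proposition~\ref{commutator} shows that (ii) implies (iii). The commutator subgroup of $R^\times$ lies in $1+\gamma^2(R)$. Under (iii), each of its elements therefore generates a finite subalgebra of bounded order, and (iv) follows. Finally, (iv) plainly implies (i).
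\end{proof}

\subsection*{Nil rings}

\begin{proof}[Proof of Theorem~\ref{nil}]
If (ii) holds, then the unital hull of $N$ satisfies $([x,y]z)^{2n}=0$, because $([x,y]z)^2=[x,y](z[x,y]z)$. So (i) follows from Lemma~\ref{converse}.

Conversely, suppose that $1+N$ satisfies $w=1$. This property passes to the quotients of $N$. If $\bigcap_iN^i=0$, we obtain (ii) by applying Proposition~\ref{coset} to each $N/N^i$. If $N$ is nil, it suffices by the same proposition to show that $N$ is locally nilpotent.

Assume that some finite subset $S$ has $S^i\ne\{0\}$ for all $i$. An ideal maximal among those containing no $S^i$ is prime, so we may assume that $N$ is prime. Then $N$ embeds in the nil algebra $N_K=K\otimes_{\mathbb Z}N$, where $K$ is $\mathbb F_p$ or $\mathbb Q$. In the first case $N_K=N$. In the second, $w(1+\lambda x,1+\lambda y)$ is a polynomial in $\lambda$ for $x,y\in N$, and it equals $1$ at every integer. In both cases $1+N_K$ satisfies $w=1$. Lemma~\ref{local}, applied to $K\oplus N_K$, shows that $S$ generates a finite-dimensional nil algebra. Such an algebra is nilpotent, a contradiction.
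\end{proof}

As an illustration, the structure theorem of Riley and Wilson now describes group identities in the $p$-nil case over any field.

\begin{uncorollary}
Let $L$ be a $p$-nil restricted Lie algebra. Then $u(L)^\times$ satisfies a group identity if and only if $L'$ is $p$-nil of bounded index and $L$ has a restricted ideal $A$ of finite codimension with $\dim A'<\infty$.
\end{uncorollary}

\begin{proof}
A group identity makes $L$ locally finite-dimensional by Lemma~\ref{local}, so the augmentation ideal of $u(L)$ is nil. By Theorem~\ref{nil} it satisfies a nonmatrix identity, and \cite[Theorem 1.1]{RW} gives the stated structure. Conversely, that theorem shows that $\gamma^2(u(L))$ is nil of bounded index for such $L$, and Lemma~\ref{converse} applies.
\end{proof}

\subsection*{Compact rings}

\begin{proof}[Proof of Theorem~\ref{compact}]
Lemma~\ref{converse} shows that (iii) implies (ii), and (ii) clearly implies (i). Assume (i). By \cite{Kaplansky}, $R$ is an inverse limit of finite rings, its Jacobson radical $J$ is closed, and $R/J$ is a direct product of matrix rings over finite fields.

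The compact space $J\times J$ is covered by the countably many closed sets
$$\{(a,b): w(1+a,1+b)=1\},\qquad w\ne1.$$
By Baire's theorem, one of them contains $(a+(I\cap J))\times(b+(I\cap J))$ for some $a,b\in J$ and some open ideal $I$ of $R$. The image of $J$ in any finite quotient of $R$ is nilpotent. In particular $J^r\subseteq I$ for some $r$. Hence \eqref{cosetid} holds in all these images, with the same $w$ and $r$. By Proposition~\ref{coset}, there is an $l$ such that they all satisfy $([x,y]z)^l=0$, and then so does $J$.

Suppose that the noncommutative factors of $R/J$ have unbounded order. List the nontrivial words as $w_1,w_2,\dots$. By Lemma~\ref{squarezero}(iii), we can choose distinct factors such that the $i$th contains a pair of units violating $w_i=1$. Together these pairs give two units of $R/J$ that generate a free group of rank $2$. Their lifts to $R^\times$ do the same, contrary to (i). So the orders are bounded, and Lemma~\ref{glue} gives (iii).
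\end{proof}

\section{Further comments}

Theorem~\ref{formal} covers more than group identities. For example, a free pro-$p$ group of finite rank embeds in the units of $\mathbb F_p\langle\langle x_1,\dots,x_k\rangle\rangle$. Hence an inverse limit of finite nilpotent $\mathbb F_p$-algebras satisfies a polynomial identity whenever its adjoint group satisfies a nontrivial pro-$p$ identity. Our proofs give no explicit value for the exponent $n$, and it would be useful to bound it in terms of the length of $w$.

Amitsur \cite{AmRat} proved that a division ring with infinite centre is commutative if its multiplicative group satisfies a group identity. Theorem~\ref{nil} removes the condition on the centre when the division ring has a nontrivial valuation. Indeed, let $O$ be the valuation ring, and suppose that $a=[x,y]\ne0$ for some $x,y$ in its maximal ideal. Put $I=aO$ and $P=\bigcap_iI^i$. Then $O/P$ is a domain and $a\notin P$. The theorem makes the nonzero ideal $I/P$ commutative, so $O/P$ is commutative, a contradiction.

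We do not know whether the valuation can be dispensed with, or whether Theorem~\ref{nil} holds for all Jacobson radical rings. In both problems there may be no filtration to which the argument of Proposition~\ref{key} can be applied.

\end{document}
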